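\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,fullpage}
\newcommand{\CS}{\mathcal S}\newcommand{\CO}{\mathcal O}
\newcommand{\CD}{\mathcal D}\newcommand{\CF}{\mathcal F}
\newcommand{\Ad}{\mathrm{Ad}}\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\Vol}{\mathrm{Vol}}\newcommand{\ov}{\overline}
\newcommand{\ve}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{The Integrability Exponent of Bessel Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split reductive group over a non-archimedean local field of characteristic zero, whose root system is irreducible with exponents $m_i$. We prove that the Bessel function of a generic representation is never locally $L^p$ for $p\geq 1+\sum m_i/\sum m_i^2$, and that it is locally $L^p$ for all smaller $p$ in types $A$, $B$, $C$ and $G_2$. In the other types we obtain an explicit, slightly shorter range. The main tool is a mean square bound for Kloosterman integrals.
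\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsubsection{Bessel distributions}
Let $F$ be a non-archimedean local field of characteristic zero and $G$ a connected split reductive group over $F$ which is not a torus. Fix a Borel subgroup $B=AN$ and a generic character $\psi$ of $N$. An irreducible $\psi$-generic representation $\pi$ has nonzero Whittaker functionals $\ell_1\in\Hom_N(\pi,\psi)$ and $\ell_2\in\Hom_N(\pi^\vee,\psi^{-1})$, unique up to scalars. Its Bessel distribution is
\[B_\pi(\phi)=\ell_2(\ell_1\circ\pi(\phi)),\qquad \phi\in\CS(G)=C_c^\infty(G).\]
On the open Bruhat cell $\Omega$ it is given by a locally constant function $j_\pi$ \cite{Ba01}. One calls $B_\pi$ regular if $j_\pi$ is locally integrable on $G$ and represents $B_\pi$.

Regularity is due to Baruch for $\GL_2$ and $\GL_3$ \cite{Ba97,Ba04}; see \cite{Mia24} for $\GL_n$ over the fields of $p$-adic numbers. Cai, Chai and Liu \cite{CCL26} reduced it to nontrivial bounds for Kloosterman sums and proved it in types $A$ and $C_2$. Type $G_2$ was treated in \cite{CLYY26}, and Cai, Chai, Liu and Yang \cite{CCLY26} then proved it for all split groups.

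We consider the finer question: \emph{for which $p$ is $j_\pi$ locally in $L^p$?} For Harish-Chandra characters this question was studied by Glazer, Gordon and Hendel \cite{GGH23}.

\subsubsection{Kloosterman integrals}
Let $\dot w_0$ represent the longest Weyl element and let $\delta$ be the modulus character of $B$. Put
\[\Kl(a,\phi)=\int_{N\times N}\phi(n_1\dot w_0an_2)\psi(n_1n_2)\,dn_1dn_2,\qquad a\in A,\ \phi\in\CS(G).\]
Kloosterman sums are the case where $\phi$ is the characteristic function of a compact open subgroup. A bound $\Kl(a,\phi)\ll\delta(a)^{-1/2+\ve}$ for all $\phi$ gives $j_\pi\in L^p_{\rm loc}$ for $p<1/(1-2\ve)$. For classical groups of rank $n$, the savings in \cite{BM24,Lin26} and in the counting estimate of \cite{CCLY26} have order $1/n^2$. We shall see that the critical value of $p-1$ has order $1/n$.

\subsubsection{Main results}
For an irreducible root system with exponents $m_i$, let $\nu=\sum m_i$ be the number of positive roots and $H=\sum m_i(m_i+1)/2$ the sum of their heights. Define $H'\geq H$ by the table below, and put
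\[p_G=\frac{2H}{2H-\nu}=1+\frac{\sum m_i}{\sum m_i^2},\qquad p'_G=\frac{2H'}{2H'-\nu},\qquad \eta=\frac{H'}{\nu}.\]
\[\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccc|ccccc}
 &A_{n-1}&B_n,\ C_n&G_2&D_n\ (n\geq4)&F_4&E_6&E_7&E_8\\ \hline
H'-H&0&0&0&\frac{n(n-1)}3&5&20&45&88\\
\eta&\frac{n+1}3&\frac{2n}3+\frac12-\frac1{6n}&\frac83&\frac{2n}3&\frac{115}{24}&\frac{44}9&\frac{148}{21}&\frac{166}{15}\\
p_G-1&\frac3{2n-1}&\frac{3n}{4n^2-1}&\frac3{13}&\frac3{4n-5}&\frac6{49}&\frac3{23}&\frac3{35}&\frac3{59}\\
p'_G-1&\frac3{2n-1}&\frac{3n}{4n^2-1}&\frac3{13}&\frac3{4n-3}&\frac{12}{103}&\frac9{79}&\frac{21}{275}&\frac{15}{317}
\end{array}\]
For general $G$, let $p_G$ and $p_G'$ be the minima over the simple factors.

\begin{thm}\label{main}
Let $\pi$ be an irreducible generic representation of $G$.
\begin{enumerate}
\item For $1\leq p<p'_G$ we have $j_\pi\in L^p_{\rm loc}(G)$, and $j_\pi$ represents $B_\pi$.
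\item For $p\geq p_G$, the function $|j_\pi|^p$ is not integrable on any neighborhood of the identity.
\end{enumerate}
In particular, if all simple factors have type $A$, $B$, $C$ or $G_2$, then $j_\pi\in L^p_{\rm loc}(G)$ if and only if $p<p_G$.
\end{thm}

Thus the exact range is $p<(2n+2)/(2n-1)$ for $\GL_n$, $p<7/5$ for $\mathrm{Sp}_4$, and $p<16/13$ for $G_2$. There is no condition on the residue characteristic. Part (1) rests on the following estimate. In it, $K$ runs over the components of the Dynkin diagram and $\delta=\prod_K\delta_K$ is the corresponding factorization.

\begin{thm}\label{meansquare}
For $\phi\in\CS(G)$ and $0<s<1$,
\[\int_A|\Kl(a,\phi)|^2\prod_K\delta_K(a)^{1-\frac{s}{2\eta(K)}}\,da<\infty.\]
\end{thm}

For example, on $\GL_n$ with $\delta(a)=q^{-2R}$, where $q$ is the size of the residue field,
\[\Big(\int_{A(\CO)}|\Kl(aa_0,\phi)|^2da_0\Big)^{1/2}\ll_{F,\phi,\ve}q^{(1-\frac3{2(n+1)}+\ve)R}.\]
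No smaller exponent works for all $\phi$, since by Section \ref{sec-int} this would contradict Theorem \ref{main}(2).

\subsubsection{The proof}
The character $\psi$ determines a regular nilpotent element $f$. Near the identity we cut the group into shells and rescale each shell to unit size, which makes the phase highly oscillatory. Only the centralizer of $f$ contributes, and near each of its points we descend to a Levi subgroup. The centralizer need not be transversal to the Bruhat cell of that point. However, an $L^2$ bound and H\"older's inequality let us treat the simple factors of the Levi subgroup one or two at a time. In types $A$, $B$, $C$ the transversality then needed follows from a Wronskian argument.

Several of the ideas are older. The descent is the one behind the germ expansions of \cite{JY99,CCL26}. Stationary phase was applied to $\GL_3$ in \cite{DF97,JY99}. The centralizer of $f$ occurs as a critical locus in Rietsch's mirror construction \cite{Rie08}, and the determinants in Section \ref{sec-trans} are $\tau$-functions of the nilpotent Toda lattice \cite{CK04}. Lemma \ref{trunc} is a quantitative stability argument in the spirit of \cite{LM13}. Lemma \ref{howe} is modelled on Howe vectors \cite{Rod75}, and Lemma \ref{wronski} on the Mason--Stothers theorem \cite{Sto81}.

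\subsubsection{Future directions}
We expect $p_G$ to be the critical exponent in all types. We do not prove this in types $D$, $E$ and $F_4$, where the range $p'_G\leq p<p_G$ remains open. The difference $H'-H$ comes from estimating the possibly non-transversal directions trivially.

\section{Kloosterman integrals}

\subsection{Notation}

\subsubsection{}
Let $\varpi$ be a uniformizer of the ring of integers $\CO$. Write $\psi=\psi_F\circ\chi$, where $\psi_F$ is an additive character and $\chi:N\to F$ is an algebraic homomorphism. Let $\ov B=A\ov N$ be the opposite Borel subgroup, $Z$ the center, and $\Delta$ the set of simple roots.

For $I\subset\Delta$, let $P_I=M_IU_I$ be the standard parabolic subgroup, $w_I$ the longest Weyl element of $M_I$, and $Z_I$ the connected center of $M_I$. Let $G_I$ be the simply connected cover of the derived group of $M_I$, equipped with the restriction of $\chi$ to $N_I=N\cap M_I$. Objects attached to $G_I$ carry the index $I$. We regard $\delta_I$ as the function $\prod|\alpha|$ on $A$, where $\alpha$ runs over the positive roots of $M_I$.

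For $g=n_1\dot w_0an_2\in\Omega$ put
\[a(g)=a,\qquad\Theta(g)=\chi(n_1n_2).\]
As $dg=\delta(a)dn_1\,da\,dn_2$, the function $\delta\cdot\Kl(\cdot,\phi)$ is the density of the push-forward of $\phi\,\psi_F(\Theta)\,dg$ under $a(\cdot)$.

If $G$ is semisimple and simply connected, the $i$th fundamental weight of $a(g)$ extends to a regular function $\Delta_i$ on $G$. On $Bw_0w_IB$ it vanishes identically if $\alpha_i\in I$, and nowhere otherwise. In particular $\delta(a(g))=\prod|\Delta_i(g)|^2$ is bounded on compact sets.

\subsubsection{}
Call $g$ \emph{relevant} if $\chi(gng^{-1})=\chi(n)$ for all $n\in N\cap g^{-1}Ng$. Every relevant element lies in $NwN$ for some $I$ and some relevant $w\in w_0w_IA$ (\cite[Lemma 89]{Ste68}; see \cite[Section 2]{CCL26}). For such $w$ put $U'=w\ov U_Iw^{-1}$, so that $N=U'\rtimes wN_Iw^{-1}$. The elements
\[g=u'w\zeta mu,\qquad (u',\zeta,m,u)\in U'\times Z_I\times G_I\times U_I,\]
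form an open $N\times N$-stable set $\Omega_w$, and this parametrization is a finite covering. If $m$ lies in the open cell of $G_I$, then
\begin{equation}\label{descent}
a(g)=a_w\zeta\,a_I(m),\qquad\Theta(g)=\chi(u'u)+\Theta_I(m),
\end{equation}
with a constant $a_w\in A$. Consequently, at the points $a(g)$ with $g$ in a compact subset of $\Omega_w$,
\begin{equation}\label{deltas}
\delta_K\ll1,\qquad\delta_{\Delta'}\asymp\prod_{K\subset\Delta'}\delta_K .
\end{equation}
Here $K$ denotes a component of $I$ and $\Delta'$ a component of $\Delta$.

\subsubsection{}
Fix $0<s<1$. For $J\subset\Delta$, with $K$ running over the components of $J$, put
\[\eta(J)=\max_K\eta(K),\qquad\kappa(J)=\sum_K\frac{H'_K-H_K}{\eta(K)}=\nu_J-\sum_K\frac{H_K}{\eta(K)},\qquad\lambda_J=\prod_K\delta_K^{-s/(2\eta(K))}.\]
For a function $\varphi$ on $A$ let
\[\|\varphi\|_J^2=\int_A|\varphi|^2\,\delta^{-1}\lambda_J\,da.\]
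Theorem \ref{meansquare} says that $\|\delta\cdot\Kl(\cdot,\phi)\|_\Delta<\infty$. The table shows that $\eta(J)$ increases with $J$.

\subsection{The centralizer}\label{sec-cent}
In Sections \ref{sec-cent}--\ref{sec-ind}, $G$ is semisimple and simply connected of rank $r$. We write $\nu,H,\kappa$ for $\nu_\Delta,H_\Delta,\kappa(\Delta)$.

Using the Killing form, define $f\in\ov{\mathfrak n}$ by $\chi(\exp Y)=\langle f,Y\rangle$. It is regular nilpotent. Its centralizer in $G$ is $Z\times Z_f$, where $Z_f\subset\ov N$ has dimension $r$ \cite{Kos59}. Every $z\in Z_f$ is relevant. Hence $z\in Bw_0w_IB$ for a subset $I=I(z)$, and $I(z)=\Delta$ only for $z=1$.

\begin{defn}
Let $z\in Z_f$ and let $J$ be a union of components of $I=I(z)$. Put $Y_J=Bw_0w_IP_{I\setminus J}$, a submanifold containing $z$. The \emph{defect} of $J$ at $z$ is
\[e(z,J)=\max\big\{0,\ \dim(T_zZ_f\cap T_zY_J)-r+|J|\big\}.\]
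\end{defn}

The following is proved in Section \ref{sec-trans}.

\begin{prop}\label{pieces}
Assume $\Delta$ is connected and let $z\in Z_f$. Then $I(z)$ has a partition into pieces $J$, each a union of components, such that the numbers $t_J=\eta(J)/\eta(\Delta)$ satisfy
\[\sum_Jt_J\leq1,\qquad\sum_Jt_J\big(\kappa(J)+e(z,J)\big)\leq\kappa(\Delta).\]
\end{prop}

We view $\ov B$ as an open subset of $G/N$, with the invariant measure $db$. For $\tau\in F^\times$ and $\phi\in L^1(\ov B)$, let $T_\tau\phi$ be the density of the push-forward of $\phi\,\psi_F(\tau\Theta)\,db$ under $a(\cdot)$. This transform has two symmetries.

First, if $n\in N$, $b\in\ov B$ and $nb\in\ov BN$, write $nb=(n\cdot b)n'$ and put $\omega(n,b)=\chi(n)-\chi(n')$. Then $a(n\cdot b)=a(b)$ and $\Theta(n\cdot b)=\Theta(b)+\omega(n,b)$. Therefore
\begin{equation}\label{gauge}
T_\tau\phi=T_\tau\big(b\mapsto\phi(n\cdot b)\psi_F(\tau\omega(n,b))\big).
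\end{equation}
The function $\omega$ is a cocycle. Since $f$ is orthogonal to $\ov{\mathfrak b}$, for $Y\in\mathfrak n$ we have
\begin{equation}\label{moment}
\frac{d}{dt}\Big|_{t=0}\omega(e^{tY}n,b)=\langle\mu(n\cdot b),Y\rangle,\qquad\mu(b)=f-\Ad(b)f\in\ov{\mathfrak n}.
\end{equation}
The zero set of $\mu$ in $\ov N$ is $Z_f$, and $\ker d\mu_z=T_zZ_f$ for $z\in Z_f$.

Second, let $\sigma_\ve$ be the automorphism of $G$ which fixes $A$ and multiplies the root spaces of height $k$ by $\ve^{-k}$. Then $\Theta(\sigma_\ve g)=\ve^{-1}\Theta(g)$ and $a(\sigma_\ve g)=(2\rho^\vee)(\ve)a(g)$, where $2\rho^\vee$ is the sum of the positive coroots. Also $\sigma_\ve$ multiplies $db$ by $|\ve|^H$, and $\delta_K((2\rho^\vee)(\ve))=|\ve|^{2H_K}$. Hence
\begin{equation}\label{scaling}
\|T_\tau\phi\|_\Delta^2=|\ve|^{-s(\nu-\kappa)}\,\|T_{\tau/\ve}(\phi\circ\sigma_\ve)\|_\Delta^2 .
\end{equation}

Fix a sup norm on $\mathfrak g$ adapted to the root decomposition. Scale it so that the sets $G[\varrho]=\exp\{|Y|\leq\varrho\}$, $\varrho\leq1$, are normal subgroups of $G[1]$ with Iwahori decomposition. Write $N[\varrho]$, $\ov B[\varrho]$, etc.\ for the intersections with $G[\varrho]$. The groups $N^k=\sigma_{\varpi^k}(N[1])$ increase with $k$ and exhaust $N$.

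\subsection{Oscillatory integrals}
We use the method of stationary phase in the following standard form; see \cite[Section 1]{Hei85}.

\begin{lem}\label{stat}
Let $R(v,x)$ be an $F$-analytic function, with $v\in F^k$, and let $\beta(v,x)$ be locally constant with compact support.
\begin{enumerate}
\item Let $c>0$. For $|\tau|$ large in terms of $R,\beta,c$, we have $\int\beta\,\psi_F(\tau(R-\xi\cdot v))dv=0$ for every $\xi$ such that $|\partial_vR-\xi|\geq c$ on the support of $\beta$.
\item Suppose that $\partial_vR=0$ and $\partial_v^2R$ is invertible at the origin. Let $v(x)$ be the nearby critical point. If $\beta$ is supported in a sufficiently small neighborhood of the origin, then for large $|\tau|$ and all $x$,
\[\int\beta\,\psi_F(\tau R)\,dv=\gamma(\tau)|\tau|^{-k/2}\beta(v(x),x)\,\psi_F\big(\tau R(v(x),x)\big),\]
where $\gamma(\tau)$ is bounded.
\end{enumerate}
\end{lem}

\begin{lem}\label{trunc}
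There is a constant $C$ with the following property. Let $\Xi$ be a locally constant function on $G$ which is bi-invariant under $\ov B[\varrho]$. Then the integral of $\Xi(n)\psi_F(\tau\chi(n))$ vanishes
\begin{enumerate}
\item over $N[1]\setminus N[\varrho']$, if $|\tau|\varrho\varrho'\geq C$;
\item over $N^k\setminus N^{k-1}$, if $k\geq0$ and $q^k|\tau|\varrho\geq C$.
\end{enumerate}
\end{lem}

\begin{proof}
For $n\in N[1]$ and small $Y\in\ov{\mathfrak b}$, write $e^Yn=n_Yb_Y$ with $n_Y\in N$ and $b_Y\in\ov B$. Both factors are analytic in $(Y,n)$, and $n_Y=n$ if $Y=0$ or $n=1$. Hence
\[|\log n_Y-\log n|\ll|Y||\log n|,\qquad|\log b_Y|\ll|Y|.\]
Moreover, on a fixed ball, $\chi(n_Y)-\chi(n)$ is a power series in $Y$ with coefficients $O(|\log n|)$. Its linear term is $\langle\Ad(n)f-f,Y\rangle$. This linear form has norm $\asymp|\log n|$, because $n\mapsto\Ad(n)f-f\in\mathfrak b$ is an injective immersion.

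Let $c$ be a small constant. For $|Y|\leq c\varrho$, the map $n\mapsto n_Y$ is a measure preserving bijection of $N[1]$. It preserves $\Xi$ and the sets $N[1]\setminus N[\varrho']$ and $N^0\setminus N^{-1}$. So we may average $\psi_F(\tau\chi(n_Y))$ over this ball. The linear term dominates there, so the average is zero once $|\tau|\varrho|\log n|$ exceeds a constant. This proves (1), and (2) for $k=0$. For $k>0$, apply the case $k=0$ to $\tau\varpi^{-k}$ and $\Xi\circ\sigma_{\varpi^k}$, which is again bi-invariant under $\ov B[\varrho]$.
\end{proof}

\begin{lem}\label{ltwo}
Let $c>0$, and let $\phi$ be a function on $\ov B[1]/\ov B[\varrho]$ with $|\tau|\varrho\geq c$. Then $\|T_\tau\phi\|_\emptyset\ll_c\|\phi\|_{L^2}$.
\end{lem}

\begin{proof}
Extend $\phi$ to $G$ by $\phi(bn)=\phi(b)\psi_F(-\tau\chi(n))$, and by zero outside $\ov B[1]N$. Put
\[\phi_k(g)=\int_{N^k}\phi(ng)\psi_F(\tau\chi(n))dn,\qquad\Xi(g)=\int_{G/N}\phi(gx)\ov{\phi(x)}dx.\]
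Then $\delta(a)\phi_k(\dot w_0a)\to T_\tau\phi(a)$. As $|\phi_k|$ is left $N^k$-invariant,
\[\int_A|\phi_k(\dot w_0a)|^2\delta(a)da\leq\frac{\|\phi_k\|^2_{L^2(G/N)}}{\Vol(N^k)}=\int_{N^k}\Xi(n)\psi_F(\tau\chi(n))dn.\]
By Lemma \ref{trunc}(2), the right side is constant for $k\geq k_0(c)$. It is then at most $\Vol(N^{k_0})\|\phi\|_{L^2}^2$. Fatou's lemma finishes the proof.
\end{proof}

\subsection{The induction}\label{sec-ind}

\begin{prop}\label{key}
Let $S(b,y)$ be an analytic germ at $(1,0)\in\ov B\times F^l$. There is a neighborhood $X$ of $(1,0)$ such that, for every $\beta\in\CS(X)$,
\begin{equation}\label{keybound}
\big\|T_\tau\big(\beta(\cdot,y)\,\psi_F(\tau S(\cdot,y))\big)\big\|_\Delta^2\ll|\tau|^{\kappa-\nu}
\end{equation}
for all sufficiently large $|\tau|$, uniformly in $y$.
\end{prop}

We argue by induction on $r$, the case $r=0$ being trivial. Assume the proposition for groups of smaller rank.

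\begin{lem}\label{local}
Let $z\in\ov N\setminus\{1\}$, and let $S(b,y)$ be an analytic germ at $(z,0)$ with $S(b,0)=0$. Then the conclusion of Proposition \ref{key} holds for some neighborhood $X$ of $(z,0)$.
\end{lem}

\begin{proof}
Write $\phi=\beta(\cdot,y)\psi_F(\tau S(\cdot,y))$. If $z\notin Z_f$, choose $Y\in\mathfrak n$ with $\langle\mu(z),Y\rangle\neq0$, and average \eqref{gauge} over $n=e^{tY}$ with $t$ small. By \eqref{moment} and Lemma \ref{stat}(1), $T_\tau\phi=0$ when $X$ is small and $|\tau|$ is large.

Now let $z\in Z_f$, so that $I=I(z)\neq\Delta$. Write $z=n_0wn_0'$ with $n_0,n_0'\in N$ and $w\in w_0w_IA$ relevant. In Steps 1--3 we show that, for each union $J$ of components of $I$,
\begin{equation}\label{partial}
\|T_\tau\phi\|_J^2\ll|\tau|^{\kappa(J)+e(z,J)-\nu}.
\end{equation}
The indices $1$ and $2$ will refer to the commuting subgroups $G_J$ and $G_{I\setminus J}$.

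\emph{Step 1: descent.} For $u\in U'$ and $x=(\zeta,b_1,b_2)\in Z_I\times\ov B_1\times\ov B_2$ near the identity, define $b(u,x)\in\ov B$ by
\[b(u,x)N=n_0uw\zeta b_1b_2N.\]
This is a chart of $\ov B$ at $z$, in which $db$ is a constant multiple of the product measure. By \eqref{descent},
\[a(b(u,x))=a_w\zeta\,a_1(b_1)a_2(b_2),\qquad\Theta(b(u,x))=\Theta_0(u,x)+\Theta_1(b_1)+\Theta_2(b_2),\]
where $\Theta_0$ is analytic. So $T_\tau\phi$ is the push-forward to $A$ of $T_{1,\tau}T_{2,\tau}h_0$, where
\[h_0(x)=\int\phi(b(u,x))\psi_F(\tau\Theta_0(u,x))du .\]
By \eqref{gauge} for $G_{I\setminus J}$, we may replace $h_0$ by its twisted average $h$ over $n_2\in N_2[\varrho]$, for a small fixed $\varrho$.

To compute $h$, put $\theta=n_0uwn_2w^{-1}n_0^{-1}$. This runs over a neighborhood of the identity in the group $N^\flat=n_0U'wN_2w^{-1}n_0^{-1}$, which has dimension $\nu-\nu_J$. We have $\theta\cdot b(1,x)=b(u,\zeta,b_1,n_2\cdot b_2)$. Evaluating $\Theta$ on both sides gives
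\[\Theta_0(u,\zeta,b_1,n_2\cdot b_2)+\omega_2(n_2,b_2)=\Theta_0(1,x)+\omega(\theta,b(1,x)).\]
Hence $h(x)=\int\beta'(\theta,x,y)\psi_F(\tau R(\theta,x,y))d\theta$, where
\[R=\Theta_0(1,x)+\omega(\theta,b(1,x))+S(\theta\cdot b(1,x),y).\]
The amplitude $\beta'$ is locally constant and independent of $\tau$. Its support shrinks to the base point $(1,1,0)$ as $X$ and $\varrho$ shrink.

For large $|\tau|$, the function $h$ is invariant under $\ov B_2[c/|\tau|]$, with $c>0$ fixed. Put $x'=(\zeta,b_2)$. Applying Lemma \ref{ltwo} in the variable $b_2$ and using \eqref{deltas}, we get
\begin{equation}\label{stepone}
\|T_\tau\phi\|_J^2\ll\int\|T_{1,\tau}h(\zeta,\cdot,b_2)\|_J^2\,dx',
\end{equation}
where the norm on the right is that of $G_J$.

\emph{Step 2: the Hessian.} By \eqref{moment}, $\partial_\theta R=0$ at the base point. Let $\mathcal H$ be the Hessian of $R$ there, in local coordinates for $(\theta,x')$. We claim that the $\theta$-rows of $\mathcal H$ have rank at least $\nu-\nu_J-e(z,J)$.

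Let $Y^\circ\subset Y_J\cap\ov B$ be the submanifold $\{b_1=1\}$, of dimension $\nu+r-\nu_J-|J|$. When $b_1=1$, the map $(\theta,x')\mapsto\theta\cdot b(1,x)$ is a submersion to $Y^\circ$. So by \eqref{moment}, the rank in question is the rank of the pairing between $d\mu(T_zY^\circ)$ and $\mathfrak n^\flat$.

Let $b=b(u,x)\in Y^\circ$ and $n_1\in N_1$. The element $n=(n_0uw)n_1(n_0uw)^{-1}$ fixes $b$. Since $w$ is relevant,
\[\omega(n,b)=\chi(wn_1w^{-1})-\chi(n_1)=0.\]
Thus $\mu(b)$ is orthogonal to $\Ad(n_0uw)\mathfrak n_1$. As $\mu(z)=0$, differentiation shows that $d\mu(T_zY^\circ)$ is orthogonal to $\Ad(n_0w)\mathfrak n_1$, which is a complement of $\mathfrak n^\flat$ in $\mathfrak n$. The rank is therefore
\[\dim d\mu(T_zY^\circ)=\dim Y^\circ-\dim(T_zY^\circ\cap T_zZ_f)\geq\nu-\nu_J-e(z,J).\]

\emph{Step 3: stationary phase.} Extend a maximal independent set of $\theta$-rows to a maximal independent set of rows of $\mathcal H$. Let $(\theta_*,x_*)$ be the corresponding coordinates, and $(\theta_\circ,x_\circ)$ the others. Since $\mathcal H$ is symmetric, the Hessian in $(\theta_*,x_*)$ is invertible. By Plancherel's formula, we may replace $h$ in \eqref{stepone} by
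\[\widehat h=|\tau|^{\dim x_*/2}\int h\,\psi_F(-\tau\xi\cdot x_*)\,dx_*,\]
and $dx'$ by $d\xi\,dx_\circ$.

Let $\xi_0$ be the value of $\partial_{x_*}R$ at the base point, and put $y_1=(y,\xi-\xi_0,\theta_\circ,x_\circ)$. The critical value of $R-\xi\cdot x_*$ with respect to $(\theta_*,x_*)$ is an analytic germ $S_1(b_1,y_1)$, independent of $\beta$ and $\tau$. Let $X_1$ be the neighborhood given by Proposition \ref{key} for $G_J$ and $S_1$.

Choose a small ball around $\xi_0$. Then choose $X$ and $\varrho$ so small that $\partial_{x_*}R$ stays in this ball on the support of $\beta'$. For large $|\tau|$, Lemma \ref{stat}(1) shows that $\widehat h=0$ for $\xi$ outside the ball. If these choices are small enough, Lemma \ref{stat}(2) gives
\[\widehat h=\gamma(\tau)|\tau|^{-\dim\theta_*/2}\int\beta_1(b_1,y_1)\,\psi_F(\tau S_1(b_1,y_1))\,d\theta_\circ\]
with $\beta_1\in\CS(X_1)$ independent of $\tau$. By Minkowski's inequality and the induction hypothesis, \eqref{stepone} is $O(|\tau|^{-\dim\theta_*+\kappa(J)-\nu_J})$. Together with Step 2, this proves \eqref{partial}.

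\emph{Step 4: H\"older's inequality.} For each component $\Delta'$ of $\Delta$, take the pieces of $I\cap\Delta'$ and their weights from Proposition \ref{pieces}. Add the empty piece, with the weight that makes the total equal to $1$. Let $J$ run over the unions of one piece from each $\Delta'$, and let $t_J$ be the product of their weights. The number $\kappa(J)$ is additive over simple factors and the defect is subadditive. So
\[\sum_Jt_J=1,\qquad\sum_Jt_J(\kappa(J)+e(z,J))\leq\kappa.\]
For a component $K\subset\Delta'$ of $I$, we have $\sum_{J\supset K}t_J\geq\eta(K)/\eta(\Delta')$. Hence \eqref{deltas} gives $\lambda_\Delta\ll\prod_J\lambda_J^{t_J}$ on the support of $T_\tau\phi$. Therefore
\[\|T_\tau\phi\|_\Delta^2\ll\prod_J\|T_\tau\phi\|_J^{2t_J}\ll|\tau|^{\kappa-\nu}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $\Sigma=\ov N[1]\setminus\sigma_\varpi(\ov N[1])$, a compact set. The map $(\ve,b)\mapsto\sigma_\ve b$ extends analytically to $F\times\ov B$, with $\sigma_0(\ov N)=1$. Hence
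\[\widetilde S(b;\ve,y)=\ve S(\sigma_\ve b,y)\]
is analytic near $(z;0,0)$ for every $z\in\Sigma$, and it vanishes for $\ve=0$. We apply Lemma \ref{local} to it, with parameters $(\ve,y)$. For small $\varrho$, finitely many of the resulting neighborhoods cover $A[\varrho]\Sigma\times\{|\ve|,|y|\leq\varrho\}$. Take $\varrho=q^{-k_0}$ and
\[X=A[\varrho]\,\sigma_{\varpi^{k_0}}(\ov N[1])\times\{|y|\leq\varrho\}.\]

Let $\beta\in\CS(X)$. The function $\widetilde\beta(b;\ve,y)=1_{A\Sigma}(b)\beta(\sigma_\ve b,y)$ is locally constant, also at $\ve=0$, and is supported in the covered set. By a partition of unity, \eqref{keybound} holds for $\widetilde\beta$ and $\widetilde S$.

For $\ve=\varpi^k$, let $\phi_k$ be the restriction of $\beta\psi_F(\tau S)$ to $A\sigma_\ve(\Sigma)$. Then $\phi_k\circ\sigma_\ve=\widetilde\beta\,\psi_F(\tau\ve^{-1}\widetilde S)$. So \eqref{scaling} gives
\[\|T_\tau\phi_k\|_\Delta^2\ll|\ve|^{(1-s)(\nu-\kappa)}|\tau|^{\kappa-\nu}.\]
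We have $\beta\psi_F(\tau S)=\sum_{k\geq k_0}\phi_k$ in $L^1(\ov B)$. Since $s<1$ and $\kappa<\nu$, summing the norms proves \eqref{keybound}.
\end{proof}

\subsection{The proof of Theorem \ref{meansquare}}
Let $G$ be reductive again. We use induction on the semisimple rank. Let $\CF$ be the space of $\phi\in\CS(G)$ with $\|\delta\cdot\Kl(\cdot,\phi)\|_\Delta<\infty$, and let $D$ be a linear form on $\CS(G)$ vanishing on $\CF$. We must show that $D=0$.

The space $\CF$ contains all functions $\phi(n_1\,\cdot\,n_2)-\psi(n_1n_2)^{-1}\phi$. So $D$ is an equivariant distribution for $N\times N$. By \cite[Theorems 6.9 and 6.15]{BZ76}, a locally closed $N\times N$-stable set without relevant elements carries no such distribution other than $0$.

Let $w\in w_0w_IA$ be relevant, and suppose the theorem holds for $G_I$. Then $\CS(\Omega_w)\subset\CF$. Indeed, integration over $U'\times U_I$ turns $\phi\in\CS(\Omega_w)$ into an element of $\CS(Z_I)\otimes\CS(G_I)$. Now use \eqref{descent}, and the bound $\lambda_\Delta\ll\lambda_I$ which follows from \eqref{deltas}.

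Suppose first that $G$ is semisimple and simply connected. By induction, $D$ vanishes on every $\Omega_w$ with $I\neq\Delta$. The relevant orbits outside these sets are among the finitely many closed orbits $\zeta N$, $\zeta\in Z$. So $D$ is a linear combination of the forms $\phi\mapsto\int_N\phi(\zeta n)\psi(n)dn$. Put
\[\phi_0(bn)=1_{\ov B[\varrho]}(\sigma_\tau b)\,1_{N[\varrho]}(n),\]
with $\varrho$ small and then $|\tau|$ large. By Proposition \ref{key} with $S=0$, and by \eqref{scaling}, $\phi_0$ lies in $\CF$. So do its translates by $Z$. Only the form with $\zeta=1$ is nonzero on $\phi_0$, and therefore $D=0$.

For general $G$ of the same semisimple rank, the theorem is now known for every $G_I$, including $I=\Delta$. So the support of $D$ has no relevant element, and $D=0$. \qed

\section{Bessel distributions}

\subsection{Local integrability}\label{sec-int}
We use three known results, all collected in \cite[Section 3.2]{CCL26}. Let $\mathcal K\subset G$ be compact.
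\begin{enumerate}
\item[(a)] On $\mathcal K\cap\Omega$ one has $j_\pi(g)=\int_{N\times N}\phi(n_1gn_2)\psi^{-1}(n_1n_2)dn_1dn_2$ for some $\phi\in\CS(G)$. This is \cite[Theorem 4]{LM13} combined with \cite[Theorem 1.1]{Chai19}. The integral over $Z$ appearing there is confined to a compact set, and we have absorbed it in $\phi$.
\item[(b)] For every $\ve>0$, the push-forward of $1_{\mathcal K}dg$ to $A$ has density $O(\delta^{1/2-\ve})$. It is supported in a finite union $A_{\mathcal K}$ of translates of the set of all $a_0\lambda(\varpi)$, where $a_0\in A(\CO)$ and $\lambda$ is a nonnegative integral combination of simple coroots. This follows from \cite[Theorem 0.3]{DR98}.
\item[(c)] If $j_\pi$ is locally integrable, then it represents $B_\pi$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Note that $p<2$. Let $\Kl$ be formed with $\psi^{-1}$. By (a), (b) and H\"older's inequality,
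\[\int_{\mathcal K}|j_\pi|^p\ll\int_{A_{\mathcal K}}|\Kl(a,\phi)|^p\delta^{\frac12-\ve}da\leq\|\delta\cdot\Kl(\cdot,\phi)\|_\Delta^p\Big(\int_{A_{\mathcal K}}\prod_K\delta_K^{\frac{c_K}{2-p}}da\Big)^{1-\frac p2},\]
where $c_K=1-2\ve-p\big(1-\frac{s}{2\eta(K)}\big)$. Since $p<2\eta(K)/(2\eta(K)-1)$ for each component $K$, we can choose $s$ and $\ve$ so that all $c_K$ are positive. The last integral is then bounded by a convergent geometric series. Theorem \ref{meansquare} and (c) finish the proof.
\end{proof}

\subsection{The critical exponent}
Below, $\fint$ denotes an average.

\begin{lem}\label{howe}
Let $G$ be simple and simply connected, and fix $\varrho_0\leq1$. There is a constant $C_0$ such that the following holds for large $|\tau|$. Let $z\in Z_f\cap G[\varrho_0]$, $\varrho=C_0|\tau|^{-1/2}$ and $E=\sigma_{1/\tau}(z\ov B[\varrho])$. Then there is a number $c_E\gg|\tau|^{H-\nu/2}$ such that
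\[\int_{N^k}\psi(n)^{-1}\fint_EW(bn)\,db\,dn=c_EW(1)\]
for all large $k$ and all functions $W$ on $G/G[\varrho_0]$ satisfying $W(ng)=\psi(n)W(g)$.
\end{lem}

\begin{proof}
The function $\Xi(g)=\fint_{z\ov B[\varrho]}W(\sigma_{1/\tau}(bg))db$ is bi-invariant under $\ov B[\varrho]$. Substitute $\sigma_{1/\tau}(n)$ for $n$ and apply Lemma \ref{trunc}. The left side becomes
\[|\tau|^H\int_{N[\varrho']}\Xi(n)\psi_F(-\tau\chi(n))dn,\qquad\varrho'=(C/C_0)|\tau|^{-1/2}.\]
For $n\in N[\varrho']$ write $bnb^{-1}=n'b'$ with $n'\in N[\varrho']$ and $b'\in\ov B[\varrho']$. Then $W(\sigma_{1/\tau}(bn))=\psi_F(\tau\chi(n'))W(1)$, and
\[\chi(n')-\chi(n)=-\langle\mu(b^{-1}),\log n\rangle+O(\varrho'^2).\]
If $C_0$ is large, $\psi_F$ is trivial on $\tau$ times the error term. The identity therefore holds with
\[c_E=|\tau|^H\fint_{z\ov B[\varrho]}\int_{N[\varrho']}\psi_F\big(-\tau\langle\mu(b^{-1}),\log n\rangle\big)dn\,db.\]
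The inner integral is either $0$ or $\Vol(N[\varrho'])\asymp|\tau|^{-\nu/2}$. As $z$ centralizes $f$, the second case occurs on $z\ov B[c\varrho]$ for a fixed $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Pull $\pi$ and $j_\pi$ back to $G_\Delta$. Write $G_\Delta$ as a product of simple groups, numbered so that $p_G=2H_1/(2H_1-\nu_1)$. Choose $v\in\pi$ with $\ell_1(v)=1$, and any $\varrho_0$ so small that $G_\Delta[\varrho_0]$ fixes $v$. The function $|j_\pi|$ is invariant under $N\times N$ and under a compact open subgroup $Z_0\subset Z$ acting trivially on $\pi$. So it suffices to show that $|j_\pi|^p$ is not integrable on $\ov B[\varrho_0]$.

By Lemma \ref{trunc}, the limit $\lim_k\int_{N^k}v'(\pi(n)v)\psi(n)^{-1}dn$ exists for every $v'\in\pi^\vee$. It is a Whittaker functional of $v'$, so it equals $c\,\ell_2(v')$ for a constant $c$.

Let $E=\prod E_i\subset\Omega$ be a product of sets as in Lemma \ref{howe}, with parameters $\tau_i$. Take $v'=\fint_E\ell_1\circ\pi(b)\,db$. Then $v'=\ell_1\circ\pi(\phi)$, where $\phi\,dg$ is $\psi(n)^{-1}$ times the probability measure $d\zeta\,dn\,db$ on $Z_0N^0E$. Hence $v'$ is smooth and $\ell_2(v')=B_\pi(\phi)=\fint_Ej_\pi$. Applying Lemma \ref{howe} in each factor to $W(g)=\ell_1(\pi(g)v)$, we get
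\begin{equation}\label{average}
c\fint_Ej_\pi=\prod_ic_{E_i}\gg\prod_i|\tau_i|^{H_i-\nu_i/2}.
\end{equation}

Next, consider $(\Delta_1,\dots,\Delta_r):Z_f\to\mathbb A^r$. Its fiber over $0$ is $\{1\}$, also over $\ov F$, because $I(z)=\Delta$ only for $z=1$. So this map is dominant, and hence generically \'etale. We can therefore choose a nonempty compact open set $Z'\subset Z_f$ and a radius $\varrho_1$ such that:
\begin{itemize}
\item $U=Z'\ov B[\varrho_1]$ is contained in $\ov B[\varrho_0]\cap\Omega$;
\item for $b\in\ov B[\varrho_1]$, the maps $z\mapsto a(zb)$ are bijections of $Z'$ onto the same open set, and their Jacobians have the same constant absolute value.
\end{itemize}

Fix large $\tau_i$ for $i>1$, let $|\tau_1|\to\infty$, and put $\sigma=\prod_i\sigma_{1/\tau_i}$. Since $|j_\pi(\sigma g)|$ depends only on $a(g)$, the integral $\int_{Z'}|j_\pi(\sigma(zb))|^pdz$ is independent of $b\in\ov B[\varrho_1]$. Its average over $\ov B[\varrho_1]$ is $\asymp\int_U|j_\pi\circ\sigma|^p$. By \eqref{average} and Jensen's inequality, its average over $\prod_i\ov B_i[C_0|\tau_i|^{-1/2}]$ is $\gg|\tau_1|^{p(H_1-\nu_1/2)}$. For $p\geq p_G$ we obtain
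\[\int_{\sigma(U)}|j_\pi|^pdb\gg|\tau_1|^{p(H_1-\nu_1/2)-H_1}\geq1.\]
The sets $\sigma(U)\subset\ov B[\varrho_0]$ have measure tending to $0$. So $|j_\pi|^p$ is not integrable on $\ov B[\varrho_0]$.
\end{proof}

\section{Transversality}\label{sec-trans}

It remains to prove Proposition \ref{pieces}. Let $G$ be simple and simply connected, $z\in Z_f$ and $I=I(z)$. If $I=\Delta$, then $Y_\Delta=B$ and $e(z,\Delta)=0$, so the single piece $\Delta$ works. From now on $I\neq\Delta$.

\subsection{Two general lemmas}

\begin{lem}\label{rankone}
If $J\neq\emptyset$, then $e(z,J)\leq|J|-1$.
\end{lem}

\begin{proof}
Write $z=n_0wn_0'$. Then $ze^{tf}=n_0w\exp(t\Ad(n_0')f)n_0'$. We have $T_wY_J=w(\ov{\mathfrak u}_I+\mathfrak p_{I\setminus J})$. The element $\Ad(n_0')f\in f+\mathfrak b$ has a nonzero component along $-\alpha$ for each $\alpha\in J$. So the curve $ze^{tf}$ in $Z_f$ is not tangent to $Y_J$.
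\end{proof}

\begin{lem}\label{wronski}
Let $X,Y,\Gamma\in F[x]$ be nonzero. Assume that $\deg X\neq\deg Y$, that $X$ and $Y$ vanish to the same order at $0$, that $x^e$ divides $X-Y$, and that $XY\Gamma$ is a constant times a square. Then $\deg(XY\Gamma)\geq2e$.
\end{lem}

\begin{proof}
The Wronskian $X'Y-XY'=(X-Y)'Y-(X-Y)Y'$ is nonzero, of degree $\deg(XY)-1$. If $o$ is the order of $X$ at $0$, the Wronskian has order at least $e+o-1$ there. Let $\xi\neq0$ be a root of $XY$ of multiplicity $m$. The Wronskian has order at least $m-1\geq(m-\mathrm{ord}_\xi\Gamma)/2$ at $\xi$, since $m=1$ forces $\Gamma(\xi)=0$. Adding these orders gives
\[\deg(XY)-1\geq e+o-1+\tfrac12\big(\deg(XY)-2o-\deg\Gamma\big).\qedhere\]
\end{proof}

\subsection{Classical groups}
Let $G$ have type $A_{n-1}$, $B_n$, $C_n$ or $D_n$, with the usual numbering of the simple roots. Put $d=n$, $2n+1$, $2n$ or $2n-1$ respectively. In type $D_n$, if $I$ contains exactly one of $\alpha_{n-1},\alpha_n$, we number them so that it is $\alpha_{n-1}$.

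We divide $I$ into blocks, each with two parameters $l\geq0$ and $k\geq2$.
\begin{itemize}
\item If $\alpha_n\in I$ (types $B$, $C$, $D$), let $l$ be the largest index with $\alpha_l\notin I$. The \emph{terminal block} is $\{\alpha_{l+1},\dots,\alpha_n\}$, and $k=d-2l$.
\item The remaining components of $I$ are the \emph{linear blocks}. They have the form $\{\alpha_{l+1},\dots,\alpha_{l+k-1}\}$ with $l+k\leq n$.
\end{itemize}

\begin{prop}\label{classical}
Every block has defect $0$, except that the terminal block in type $D$ has defect at most $1$. In type $A$, the union of any two blocks has defect $0$.
\end{prop}

\begin{proof}
\emph{Hankel determinants.} Let $V$ be the standard representation and $v$ a highest weight vector. Then $f^{d-1}v$ is a lowest weight vector; let $v^*$ be the coordinate along it. Put
\[\CD_j(g)=\det\big(v^*(f^igf^{i'}v)\big)_{0\leq i,i'<j}.\]
This is a matrix coefficient of $\wedge^jV$. For $1\leq j\leq r$ it is a nonzero multiple of $\Delta_j$, with the following exceptions. In type $B_n$, $\CD_n$ is a nonzero multiple of $\Delta_n^2$. In type $D_n$, $\CD_{n-1}$ is a nonzero multiple of $\Delta_{n-1}\Delta_n$, and $\CD_n=c\Delta_{n-1}^2+c'\Delta_n^2$ with $cc'\neq0$. In type $A_{n-1}$, $\CD_n$ is a nonzero constant. It follows that $\CD_l(z)\neq0$ for every block, and $\CD_{l+k}(z)\neq0$ for every linear block.

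Let $J$ be a block. We claim that
\begin{equation}\label{rank}
\mathrm{rank}\big(v^*(f^igf^jv)\big)_{0\leq i\leq l,\ 0\leq j\leq l+k-2}\leq l,\qquad g\in Y_J.
\end{equation}
Let $V_j$ be the span of the first $j$ weight vectors. Put $V'=V_{l+k-1}$ if $J$ is linear, and $V'=V_{l+1}^\perp$ if $J$ is terminal. Then $V'$ contains the vectors $f^jv$ in \eqref{rank} and is stable under $P_{I\setminus J}$. The forms $v^*f^i$, $i\leq l$, span a $B$-stable space, which $w_0$ carries to the span of the first $l+1$ coordinates. The $(l+1)$st coordinate vanishes on $w_IV'$. This proves \eqref{rank}.

\emph{The tangent conditions.} Write $[h]$ for the coefficient of $x^{d-1}$ in $h$. Define $P\in F[x]/(x^d)$ by $[hP]=v^*(h(f)zv)$ for all $h\in F[x]$. Then $P(0)=1$.

Call a polynomial $\gamma$ admissible if $\gamma(0)=0$ in type $A$, and if $\gamma$ is odd in the other types. Then $z_t=z\exp(t\gamma(f))$ is a curve in $Z_f$, along which $P$ becomes $Pe^{t\gamma}$. Since $\CD_l(z)\neq0$, for small $t$ there is a unique monic $Q_t$ of degree $l$ with $[x^jQ_tPe^{t\gamma}]=0$ for $j<l$. For $l\leq j\leq l+k-2$, the quantity
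\begin{equation}\label{minor}
\CD_l(z_t)\,[x^jQ_tPe^{t\gamma}]
\end{equation}
is an $(l+1)$-minor of the matrix in \eqref{rank} at $z_t$. So it vanishes at $t=0$.

Let $Q=Q_0$, and let $R$ be the remainder of $PQ$ modulo $x^d$. We have just shown that $\deg R\leq d-l-k$. For a linear block equality holds, since otherwise $\CD_{l+k}(z)=0$. Note also that $Q$ and $R$ have the same order at $0$.

Suppose that $z_t$ is tangent to $Y_J$. Then \eqref{minor} is $O(t^2)$. So $[QhQ_tPe^{t\gamma}]=O(t^2)$ whenever $\deg h\leq k-2$. Differentiate at $t=0$. The term containing the derivative $\dot Q$ of $Q_t$ vanishes, because $\deg(h\dot Q)\leq l+k-3$. We obtain
\begin{equation}\label{conormal}
[\gamma QRh]=0\qquad\text{for all $h$ with }\deg h\leq k-2.
\end{equation}
Hence the codimension of $T_zZ_f\cap T_zY_J$ in $T_zZ_f$ is at least the rank of these linear conditions on admissible $\gamma$. Observe that $\deg(QRh)\leq d-2$.

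\emph{Type $A$.} No nonzero polynomial of degree at most $d-2$ is orthogonal to all admissible $\gamma$. So a single block gives $k-1=|J|$ independent conditions.

For two blocks with $l_1+k_1\leq l_2$ we have $Y_{J_1\cup J_2}\subset Y_{J_1}\cap Y_{J_2}$, so both sets of conditions apply. A dependence between them would give $Q_1R_1h_1=Q_2R_2h_2$ with $h_1h_2\neq0$. Put $X=Q_2R_1$, $Y=Q_1R_2$ and $\Gamma=h_1h_2$. Then $X\equiv PQ_1Q_2\equiv Y$ modulo $x^d$, and $\deg X\geq d>\deg Y$. But $XY\Gamma=(Q_1R_1h_1)^2$ has degree at most $2d-4$. This contradicts Lemma \ref{wronski}.

\emph{Types $B$, $C$, $D$.} Write $h^-(x)=h(-x)$. We first show that $PP^-\equiv1$ modulo $x^{d-1}$. The vector $zv-P(f)v$ lies in the orthogonal complement of $F[f]v$. This complement has dimension at most $1$ and is killed by $f$. So for $i\geq1$ the invariant form satisfies
\[(f^iv,v)=(f^izv,zv)=(f^iP(f)P^-(f)v,v).\]
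As $v^*$ is a multiple of $(\cdot,v)$, the congruence follows. Consequently
\begin{equation}\label{unitary}
RR^-\equiv QQ^-\pmod{x^{d-1}}.
\end{equation}

Let $J$ be linear. If the conditions \eqref{conormal} are dependent, then $QRh$ is even or odd for some $h\neq0$. Put $X=RR^-$, $Y=QQ^-$ and $\Gamma=hh^-$. Then $\deg X=2(d-l-k)>2l=\deg Y$. Also $XY\Gamma=\pm(QRh)^2$ has degree at most $2d-4$. This contradicts Lemma \ref{wronski} with $e=d-1$.

Let $J$ be terminal. Then $\deg R\leq l$ and $2l\leq d-2$. So \eqref{unitary} is an equality, and $\deg R=l$. The polynomials $QRx^j$ with $0\leq j\leq k-2$ and $j\equiv k\pmod 2$ have distinct degrees, all congruent to $d$ modulo $2$. They give $\lfloor k/2\rfloor$ independent conditions on odd $\gamma$. This number equals $|J|$ in types $B$ and $C$, and $|J|-1$ in type $D$.
\end{proof}

\subsection{The proof of Proposition \ref{pieces}}
Put $c(J)=\eta(J)(\kappa(J)+e(z,J))$. We need a partition with
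\[\sum_J\eta(J)\leq\eta(\Delta),\qquad\sum_Jc(J)\leq H'-H.\]

\emph{Type $A_{n-1}$.} Group the blocks in pairs, with at most one left over. All $c(J)$ vanish by Proposition \ref{classical}. A pair has $3\eta(J)=\max(k_1,k_2)+1\leq k_1+k_2$, and a single block has $3\eta(J)=k+1$. The parameters $k$ add up to at most $n$, so $\sum\eta(J)\leq(n+1)/3$.

\emph{Types $B_n$, $C_n$, $D_n$.} Take the blocks as pieces. Let $m<n$ be the rank of the terminal block, with $m=0$ if there is none. A linear block has $c(J)=0$ and $\eta(J)=(k+1)/3\leq2k/3$. So the linear blocks contribute at most $2(n-m)/3$ to $\sum\eta(J)$. By the table, the terminal block contributes at most $\eta(\Delta)-2(n-m)/3$. It has $c(J)=0$ in types $B$ and $C$. In type $D$ it has
\[c(J)\leq\frac{m(m-1)}3+\frac{2m}3\leq\frac{n(n-1)}3.\]

\emph{Exceptional types.} Take the components as pieces. By Lemma \ref{rankone},
\[c(J)\leq H'_J-H_J+(|J|-1)\eta(J).\]
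For $G_2$ this gives $\sum c(J)=0$, and for $F_4$ it gives $\sum c(J)\leq44/9<5$. A component of type $A$ or $D$ has $c(J)\leq|J|(|J|-1)$. So in $E_6$, $E_7$, $E_8$, if there is no component of type $E$, then $\sum c(J)\leq20$, $30$, $42$ respectively. Otherwise $I$ has type $E_6$ or $E_6\times A_1$ and $\sum c(J)\leq20+5\cdot\frac{44}9<45$, or $I$ has type $E_7$ and $c(I)\leq45+6\cdot\frac{148}{21}<88$.

Finally, $\eta(J)\leq|J|$ unless $J$ has type $E_7$, and in that case $I=J$ and $\eta(E_7)<\eta(E_8)$. In the other cases $\sum\eta(J)\leq r-1$, which is at most $\eta(\Delta)$ except for $E_6$. In $E_6$, either $I$ has type $D_4$ or $D_5$ and $\eta(I)\leq10/3$, or $I$ has at most three components, all of type $A$, and $\sum\eta(J)\leq11/3$. Both numbers are less than $\eta(E_6)$. \qed

\end{document}
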